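\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\scal}{scal}

\title[Non-vanishing on K\"ahler topologically hyperbolic manifolds]{A short proof of effective non-vanishing on K\"ahler topologically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

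\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bei, Diverio and Trapani that, on a K\"ahler topologically hyperbolic manifold, the adjoint of a vector bundle which is Nakano positive almost everywhere has a non-zero section. The spectral gap on the universal cover is obtained from Rellich's theorem on the compact base, and the non-vanishing from a single trace identity. Summing over the fibres of the covering also gives a direct proof of their scalar curvature bound for weakly K\"ahler hyperbolic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gro91}, Gromov produced $L^2$ holomorphic forms on the universal cover of a compact K\"ahler manifold from the assumption that the lifted K\"ahler form has a bounded primitive. The K\"ahler class was replaced by a big and nef class in \cite{BDET}. Bei, Diverio and Trapani \cite{BDT} then allowed any real class of degree two with non-zero top self-intersection, and called the resulting manifolds \emph{K\"ahler topologically hyperbolic} (cf. Definition \ref{def:hyp}). Their main theorem is the following.

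\begin{thm}[{\cite[Theorem 1.1]{BDT}}; cf. Theorem \ref{thm:main}]\label{thm:intro}
Let $M$ be a K\"ahler topologically hyperbolic manifold and $E\to M$ a Hermitian holomorphic vector bundle which is Nakano positive on an open set of full measure. Then
$$
h^0(M,K_M\otimes E)=\chi(M,K_M\otimes E)>0.
$$
\end{thm}

For line bundles this is related to the Ambro--Ionescu--Kawamata conjecture, and to the results of \cite{Eys99,Tak99} on manifolds with large fundamental group.

The purpose of this note is to give a simpler proof. We keep the strategy of \cite{Gro91,BDT}: first a spectral gap on the universal cover for $(m,q)$-forms, where $m=\dim M$ and $q\ge1$, then a perturbation of the Dirac operator \textsl{\`a la} Vafa--Witten \cite{VW84}. What changes is the way the two steps are carried out.

The gap is the main technical result of \cite{BDT}. There, as in \cite{BDET}, one shows that sections in a low spectral subspace cannot concentrate over a set of small volume. This is done by sorting the translates of several fundamental domains into two classes and applying pointwise estimates for high powers of the operator on one class. We replace all of this by the following observation. If $u$ is a section on the cover, the function
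$$
\pi_*|u|^2(x)=\sum_{y\in\pi^{-1}(x)}|u(y)|^2
$$
lives on the \emph{compact} base, and its $W^{1,1}$ norm is controlled by the $W^{1,2}$ norm of $u$. Rellich's theorem then gives the gap at once (cf. Theorem \ref{thm:gap}). Pushing down is a known device for comparing bottoms of spectra of scalar Schr\"odinger operators: see \cite[\S4]{BMP}, and \cite{Bei26} for a use in K\"ahler geometry. Here it serves as a source of compactness.

For the second step, \cite{BDT} uses the $L^2$-index theorem for central extensions of $\pi_1(M)$ to put zero in the spectrum, proves that zero is an eigenvalue, and returns to $M$ by Atiyah's theorem \cite{Ati76}. We use one formula instead, which is Gromov's twisted index formula (cf. Lemma \ref{lem:index}). We prove it in full from the classical local index theorem, by applying $\Tr(T^*T)=\Tr(TT^*)$ to one explicit operator. The ideas behind this computation are those of \cite{MS67,Ati76,Gro91}; see also \cite[Chapter 8]{Bal06}. No group extension, theory of von Neumann dimension, or large time limit of the heat kernel is needed.

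\medskip

The proof of Theorem \ref{thm:intro} occupies Sections \ref{sec:gap}--\ref{sec:main}, and uses no result of \cite{BDT} or \cite{BDET}. Section \ref{sec:curv} is a complement. It reproves the other theorem stated in the introduction of \cite{BDT}, which bounds the scalar curvature of weakly K\"ahler hyperbolic manifolds. The spectral gap behind that bound was obtained in \cite{BDET} on a modification of $M$, by means of degenerate Monge--Amp\`ere equations. We obtain it on $M$ itself from Stokes' formula.

\section{Background on hyperbolic classes and Dirac operators}\label{sec:back}

Let us fix the notation and list the classical facts that we use. Manifolds are connected and bundles have positive rank. Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $m\ge1$, let $\pi\colon\tilde M\to M$ be its universal cover, and let $\Gamma$ be the deck group. Functions, metrics, bundles and operators lifted to a cover keep their names. Unless otherwise stated, $\|\cdot\|$ is the $L^2$ norm on the cover.

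\begin{defn}[\cite{BDT,BDET}]\label{def:hyp}
The manifold $M$ is \emph{K\"ahler topologically hyperbolic} if it carries a closed real $2$-form $\mu$ such that
$$
\int_M\mu^m\ne0\qquad\text{and}\qquad\pi^*\mu=d\eta
$$
for a smooth bounded real $1$-form $\eta$ on $\tilde M$. It is \emph{weakly K\"ahler hyperbolic} if moreover $\mu$ can be chosen of type $(1,1)$, with big and nef class.
\end{defn}

The lift to a Galois covering of a formally self-adjoint elliptic operator on a closed manifold is essentially self-adjoint on smooth compactly supported sections \cite[Proposition 3.1]{Ati76}. We always work with its closure.

Given a Hermitian holomorphic vector bundle $E\to M$, set
$$
S=\bigoplus_{q=0}^m\Lambda^{m,q}(M)\otimes E=S^+\oplus S^-,\qquad D=\sqrt2\,(\dbar+\dbar^*),
$$
where $S^\pm$ collect the even and odd values of $q$. The operator $D$ exchanges $S^+$ and $S^-$, and $D^2=2\Delta_{\dbar}$ preserves $q$. The \emph{Bochner--Kodaira--Nakano inequality} says that
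\begin{equation}\label{eq:BKN}
\langle D^2u,u\rangle\ge2\int\bigl\langle[i\Theta(E),\Lambda]u,u\bigr\rangle\dvol
\end{equation}
for smooth compactly supported sections $u$ of $S$, on $M$ or on $\tilde M$. Wherever $E$ is Nakano positive, $[i\Theta(E),\Lambda]$ is positive definite in bidegree $(m,q)$ for all $q\ge1$. For both facts see \cite[Chapter VII]{Dem}.

For a smooth bounded real $1$-form $\alpha$ on $\tilde M$, let
$$
D_\alpha=D+i\,c(\alpha),
$$
where $c$ is Clifford multiplication, so that $[D,f]=c(df)$. This is the Dirac operator twisted by the connection $d+i\alpha$ on the trivial line bundle. The endomorphism $i\,c(\alpha)$ is odd and self-adjoint, with pointwise norm $|\alpha|$. Thus $D_\alpha$ is self-adjoint on the domain of $D$, and
\begin{equation}\label{eq:gauge}
e^{-if}D_\alpha\, e^{if}=D_{\alpha+df}
\end{equation}
for real $f$. Let $k_t$ be the smooth kernel of $e^{-tD_\alpha^2}$. The \emph{local index theorem} \cite[\S4.1]{BGV} states that, locally uniformly as $t\to0$,
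\begin{multline}\label{eq:local}
\bigl(\tr_{S^+}k_t(x,x)-\tr_{S^-}k_t(x,x)\bigr)\dvol\\
\longrightarrow\Bigl[\Td(M)\wedge\ch(K_M\otimes E)\wedge e^{-d\alpha/2\pi}\Bigr]_{2m},
\end{multline}
where $\Td$ and $\ch$ denote Chern--Weil forms. It is usually stated on closed manifolds, but it holds on $\tilde M$ as well. Indeed, over a small ball $D_\alpha$ is a copy of an operator of the same kind on $M$, and by finite propagation speed \cite{CGT82} the two heat kernels agree up to $O(t^\infty)$ on the diagonal of a smaller ball.

\section{Positivity of the spectrum on coverings}\label{sec:gap}

The result of this section has nothing to do with the complex structure, so we state it for a closed Riemannian manifold $N$ and a Galois covering $\pi\colon\tilde N\to N$.

\begin{thm}\label{thm:gap}
Let $P$ be a formally self-adjoint elliptic differential operator of positive order on a Hermitian bundle $W\to N$. Let $v\ge0$ be a continuous function on $N$, positive almost everywhere, and assume that
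$$
\langle Pu,u\rangle\ge\int_{\tilde N}v\,|u|^2\dvol\qquad\text{for all }u\in C_c^\infty(\tilde N,W).
$$
Then the spectrum of $P$ on $L^2(\tilde N,W)$ is contained in $(0,\infty)$.
\end{thm}

\begin{proof}
The operator is non-negative. If $0$ is in its spectrum, there are $u_j\in C_c^\infty(\tilde N,W)$ with $\|u_j\|=1$ and $\|Pu_j\|\to0$. Fix a metric connection $\nabla$ on $W$. The interior elliptic estimate on a small ball of $N$ holds, with the same constant, on every sheet above that ball. Summing over the sheets and over a finite cover of $N$ gives $\|\nabla u\|\le C(\|Pu\|+\|u\|)$, so $\|\nabla u_j\|$ is bounded.

The functions $f_j=\pi_*|u_j|^2$ are smooth on $N$, and satisfy
$$
\int_Nf_j=1,\qquad\int_N|df_j|\le2\|u_j\|\,\|\nabla u_j\|,\qquad\int_Nvf_j\le\langle Pu_j,u_j\rangle\to0.
$$
By Rellich's theorem the inclusion $W^{1,1}(N)\subset L^1(N)$ is compact. A subsequence therefore converges in $L^1(N)$ to a function $f\ge0$ with $\int_Nf=1$ and $\int_Nvf=0$. This is impossible, since $v>0$ almost everywhere.
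\end{proof}

\begin{rem}
This contains \cite[Theorem 5.1]{BDT}. There $P=P_0+L$, the lift of $P_0$ has spectrum bounded below by $\lambda$, and the endomorphism $L+\lambda$ is positive definite on an open set of full measure. It suffices to take for $v$ the lowest eigenvalue of $L+\lambda$.
\end{rem}

\section{Hyperbolic classes and the twisted index}\label{sec:index}

We return to the setting of Section \ref{sec:back}, and show that a gap in positive degrees forces the existence of sections. The curvature of $E$ plays no role here.

\begin{thm}\label{thm:crit}
Let $M$ be K\"ahler topologically hyperbolic. Assume that, for every $q\ge1$, zero is not in the spectrum of $D^2$ on $E$-valued $L^2$ forms of bidegree $(m,q)$ on $\tilde M$. Then $K_M\otimes E$ has a non-zero $L^2$ holomorphic section over $\tilde M$, and $\chi(M,K_M\otimes E)>0$.
\end{thm}

We need one lemma. Let $\mu,\eta$ be as in Definition \ref{def:hyp}, and put
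$$
I(s)=\int_M\Td(M)\wedge\ch(K_M\otimes E)\wedge e^{-s\mu/2\pi},\qquad s\in\R.
$$
This polynomial is not identically zero, because its coefficient of degree $m$ is a non-zero multiple of $\int_M\mu^m$. By Hirzebruch--Riemann--Roch, $I(0)=\chi(M,K_M\otimes E)$.

Fix a relatively compact Borel set $U\subset\tilde M$ which meets each fibre of $\pi$ exactly once. For a bounded operator $B\ge0$ on $L^2(\tilde M,S)$, set
$$
\Tr_UB=\Tr(\one_UB\one_U)\in[0,\infty],
$$
where $\one_U$ is multiplication by the characteristic function of $U$. Denote by $p^\pm$ the projections onto $L^2(\tilde M,S^\pm)$, and by $\Pi_s^\pm$ the orthogonal projections onto the even and odd parts of $\ker D_{s\eta}$.

\begin{lem}[Cf. {\cite[\S2.3]{Gro91}}]\label{lem:index}
For every $s\in\R$, the numbers $\Tr_U\Pi_s^\pm$ are finite and
$$
\Tr_U\Pi_s^+-\Tr_U\Pi_s^-=I(s).
$$
\end{lem}

\begin{proof}
For $\gamma\in\Gamma$ the form $\gamma^*\eta-\eta$ is closed, hence equal to $df_\gamma$ for a real function $f_\gamma$ on $\tilde M$. By \eqref{eq:gauge}, the even unitary operator $R_\gamma=e^{isf_\gamma}\gamma^*$ commutes with $D_{s\eta}$. For $t>0$ it thus commutes with
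$$
T=\sgn(D_{s\eta})\,e^{-tD_{s\eta}^2/2}\,p^+,\qquad\text{where }\sgn(0)=0.
$$
Conjugation by $R_\gamma$ takes $\one_{\gamma U}T\one_U$ to $\one_UT\one_{\gamma^{-1}U}$, and preserves Hilbert--Schmidt norms. Since the translates of $U$ partition $\tilde M$, we get
$$
\Tr_U(T^*T)=\sum_{\gamma}\|\one_{\gamma U}T\one_U\|^2_{\HS}=\sum_\gamma\|\one_UT\one_{\gamma^{-1}U}\|^2_{\HS}=\Tr_U(TT^*).
$$
On the other hand, $\sgn(D_{s\eta})$ is odd, so that
$$
T^*T+\Pi_s^+=e^{-tD_{s\eta}^2}p^+,\qquad TT^*+\Pi_s^-=e^{-tD_{s\eta}^2}p^-.
$$
All these operators are non-negative, and $\Tr_U$ of the right-hand sides is $\int_U\tr_{S^\pm}k_t(x,x)\dvol<\infty$. Subtracting gives
$$
\Tr_U\Pi_s^+-\Tr_U\Pi_s^-=\int_U\bigl(\tr_{S^+}k_t(x,x)-\tr_{S^-}k_t(x,x)\bigr)\dvol.
$$
By \eqref{eq:local}, the right-hand side tends to $I(s)$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $D^\pm$ be the restrictions of $D$ to even and odd forms; they are adjoint to each other. By hypothesis there is $\kappa>0$ such that $\|D^-u\|\ge\kappa\|u\|$ on the domain of $D^-$. Hence $D^-$ is injective and has closed range, whose orthogonal complement is $\ker D^+$.

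Suppose that $\ker D^+=0$. Then $D^-$ has an inverse of norm at most $1/\kappa$, and so does its adjoint $D^+$. It follows that
$$
\|D_{s\eta}u\|\ge\bigl(\kappa-|s|\sup|\eta|\bigr)\|u\|
$$
for all $u$ in the domain of $D$. Thus $D_{s\eta}$ is injective for small $|s|$, and Lemma \ref{lem:index} shows that the non-zero polynomial $I$ vanishes on an interval. This is a contradiction.

So $\ker D^+\ne0$. By hypothesis its elements have bidegree $(m,0)$, and they are therefore holomorphic. Moreover $\Tr_U\Pi_0^+>0$: otherwise $\Pi_0^+\one_U=0$, hence $\Pi_0^+\one_{\gamma U}=0$ for all $\gamma$ by invariance, and $\Pi_0^+=0$. As $\Pi_0^-=0$, Lemma \ref{lem:index} at $s=0$ gives
\[
\chi(M,K_M\otimes E)=I(0)=\Tr_U\Pi_0^+>0.\qedhere
\]
\end{proof}

\section{Non-vanishing for positive vector bundles}\label{sec:main}

It remains to put the two previous sections together.

\begin{thm}\label{thm:main}
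Let $M$ be K\"ahler topologically hyperbolic, and let $E\to M$ be a Hermitian holomorphic vector bundle, Nakano positive on an open set $A$ of full measure. Then $H^q(M,K_M\otimes E)=0$ for $q\ge1$, and
$$
h^0(M,K_M\otimes E)=\chi(M,K_M\otimes E)>0.
$$
\end{thm}

\begin{proof}
Fix $q\ge1$, and let $v$ be the lowest eigenvalue of $2[i\Theta(E),\Lambda]$ on $\Lambda^{m,q}(M)\otimes E$. This function is continuous and positive on the dense set $A$, hence non-negative on $M$. By \eqref{eq:BKN},
$$
\langle D^2u,u\rangle\ge\int v\,|u|^2\dvol
$$
for all smooth compactly supported $E$-valued $(m,q)$-forms $u$, on $M$ or on $\tilde M$.

On $M$, this shows that a harmonic $(m,q)$-form vanishes on $A$, hence everywhere. So $H^q(M,K_M\otimes E)=0$ for all $q\ge1$, and $h^0=\chi$.

On $\tilde M$, Theorem \ref{thm:gap} shows that zero is not in the spectrum of $D^2$ in bidegree $(m,q)$, for all $q\ge1$. Theorem \ref{thm:crit} gives $\chi>0$.
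\end{proof}

\section{Scalar curvature of weakly K\"ahler hyperbolic manifolds}\label{sec:curv}

We end with a second application of Theorem \ref{thm:crit}. Given a K\"ahler metric on $M$, let $\scal$ be its scalar curvature, and $\tilde\lambda_0$ the bottom of the spectrum of the Laplace--Beltrami operator on $\tilde M$.

\begin{thm}[{\cite[Theorem 1.2]{BDT}}]\label{thm:scal}
For every K\"ahler metric on a weakly K\"ahler hyperbolic manifold $M$ one has $\min_M\scal\le-4\tilde\lambda_0$. Equality holds if and only if $\scal\equiv-4\tilde\lambda_0$.
\end{thm}

The next proposition takes the place of \cite[Theorem 3.1]{BDET}. Its proof is Gromov's integration by parts \cite{Gro91}, applied to a primitive which is only locally integrable. Here $\Delta$ is the Hodge Laplacian of $\tilde M$.

\begin{prop}\label{prop:big}
Let $\mu$ be a closed real $(1,1)$-form on $(M,\omega)$ with big class, such that $\pi^*\mu=d\eta$ with $\eta$ smooth and bounded. Then, for $0\le p<m$, zero is not in the spectrum of $\Delta$ on $L^2$ forms of bidegree $(p,0)$.
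\end{prop}

\begin{proof}
Bigness means that $\mu+dd^c\varphi\ge\varepsilon\omega$ for some $\varepsilon>0$ and some quasi-plurisubharmonic function $\varphi$ on $M$. Such a function has integrable gradient. Hence $\beta=\eta+\pi^*d^c\varphi$ satisfies $d\beta\ge\varepsilon\omega$ as currents, and $|\beta|\le b\circ\pi$ for some $b\in L^1(M)$.

Let $u$ be a smooth compactly supported $(p,0)$-form on $\tilde M$. The form $\Psi=i^{p^2}u\wedge\bar u\wedge\omega^{m-p-1}$ is positive, so $\varepsilon\int\omega\wedge\Psi\le\int\beta\wedge d\Psi$. With $C$ denoting constants independent of $u$, this gives
$$
\|u\|^2\le C\int_{\tilde M}|\beta|\,|u|\,|du|\le C\,\|b\|_{L^1(M)}\sup_M\bigl(\pi_*|u|^2\bigr)^{1/2}\sup_M\bigl(\pi_*|du|^2\bigr)^{1/2}.
$$
Summing the local Sobolev and elliptic estimates over the sheets, we have $\sup_M\pi_*|w|^2\le C\|(1+\Delta)^mw\|^2$ for every smooth compactly supported form $w$. Since $d$ commutes with $\Delta$ and $\|dw\|\le\|\Delta^{1/2}w\|$, we obtain
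$$
\|u\|^2\le C\,\|(1+\Delta)^mu\|\,\|\Delta^{1/2}(1+\Delta)^mu\|.
$$
By essential self-adjointness of $\Delta^{m+1}$, this extends to all $(p,0)$-forms in the domain of that operator. If the spectral subspace of $[0,\lambda]$ contains a non-zero $(p,0)$-form, it follows that $1\le C(1+\lambda)^{2m}\sqrt\lambda$. This fails for small $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scal}]
Take $E=\mathcal O_M$, so that $D^2=\Delta$. The Hodge star commutes with $\Delta$ and maps $(m,q)$-forms to $(m-q,0)$-forms. By Proposition \ref{prop:big} and Theorem \ref{thm:crit}, there is thus a non-zero $L^2$ holomorphic $m$-form $\sigma$ on $\tilde M$, with $\Delta\sigma=0$.

From here on we follow \cite{BDT}. In bidegree $(m,0)$ the Weitzenb\"ock formula reads $\Delta=\nabla^*\nabla+\frac12\scal$. Approximating $\sigma$ by compactly supported forms in the graph norm of $\Delta$, we find that $\nabla\sigma\in L^2$ and $\|\nabla\sigma\|^2=-\frac12\int_{\tilde M}\scal|\sigma|^2$. Away from the zeros of $\sigma$ we have $\nabla\sigma=\partial\log|\sigma|^2\otimes\sigma$, whence $|\nabla\sigma|^2=2\bigl|d|\sigma|\bigr|^2$ almost everywhere. As $\tilde M$ is complete, this gives $\|\nabla\sigma\|^2\ge2\tilde\lambda_0\|\sigma\|^2$, and so
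$$
\int_{\tilde M}\bigl(\scal+4\tilde\lambda_0\bigr)|\sigma|^2\dvol\le0.
$$
Since $\sigma\ne0$ on a dense open set, either $\scal+4\tilde\lambda_0$ is negative somewhere, or it vanishes identically.
\end{proof}

\end{document}
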